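\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathrm I}

\begin{document}
\title{Sharp sample sizes for robust sparse recovery\\ from Bernoulli measurements of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of $s$-sparse vectors in $\R^n$ from an $m\times n$ matrix with independent $0/1$ entries of mean $p\le 1/2$. We determine how many rows are needed for the robust null space property at every density $p$. First, the $\ell_1$ property holds once $m\ge\max\{C_\varepsilon s\log(en/s),\,(1+\varepsilon)p^{-1}\log n\}$. This proves a conjecture of Abdalla, including its sharp constant. We also show that $C_\varepsilon$ has to grow as $\varepsilon\to0$. Second, in the underdetermined regime, the $\ell_2$ property with optimal noise sensitivity holds if and only if, up to constants,
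$$m\gtrsim s\log\frac{en}{s}+\frac{\log n}{p}+\frac{\sqrt s\,\log(en/s)}{p\,\log\big(e+1/(p\sqrt s)\big)}.$$
This answers a question of Kueng and Jung and improves the previous bound $p^{-1}s\log(en/s)$. The two properties therefore have different critical densities.
\end{abstract}

\section{Introduction}
In many sensing problems a measurement can only add up a subset of the coordinates of a signal. Pooled testing and activity detection in wireless networks are examples. The basic model is
$$y=Ax+e,$$
where $x\in\R^n$ is nearly $s$-sparse, $e\in\R^m$ is noise, and $A\in\{0,1\}^{m\times n}$ has independent entries equal to one with probability $p\in(0,1/2]$. We call $A$ a Bernoulli$(p)$ matrix. A small $p$ makes the measurements cheap, so one wants to know how the required number of rows depends on $p$. Uniform recovery guarantees are usually expressed through the following property.

\begin{definition}[Robust null space property]
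Let $q\in\{1,2\}$, $0<\gamma<1$ and $\tau>0$. The matrix $A$ satisfies $\mathrm{NSP}_q(s,\gamma,\tau)$ if
$$\|v_S\|_q\le \gamma\, s^{1/q-1}\|v_{S^c}\|_1+\tau\|Av\|_q\qquad\text{for all } v\in\R^n \text{ and } |S|\le s.$$
\end{definition}

Suppose that this holds and $\|e\|_q\le\eta$. Let $\hat x$ minimize $\|z\|_1$ subject to $\|Az-y\|_q\le\eta$. By \cite[Theorem 4.25]{FR},
\begin{equation}\label{eq:bp}
\|\hat x-x\|_q\le C_\gamma\big(s^{1/q-1}\sigma_s(x)_1+\tau\eta\big),
\end{equation}
where $\sigma_s(x)_1$ is the $\ell_1$ distance from $x$ to the $s$-sparse vectors.

\subsection{Related Work}
For constant $p$, Kueng and Jung \cite{KJ} proved that order $s\log(en/s)$ rows give $\mathrm{NSP}_2$. They used the small-ball method \cite{LM}, which loses a power of $1/p$, and they asked for the correct behaviour as $p\to0$ \cite[Remark 10]{KJ}. Jeong, Li, Plan and Y{\i}lmaz \cite{JLPY} improved the bound to order $p^{-1}s\log(en/s)$ by a restricted isometry argument.

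For very small $p$, the matrix resembles the adjacency matrix of a lossless expander, and such matrices satisfy $\mathrm{NSP}_1$ \cite{BGIKS}. Abdalla \cite{A} used this to show that order $p^{-1}\log n$ rows give $\mathrm{NSP}_1$ when $p\lesssim1/s$. For $1/s\ll p\ll1$, expansion fails and the bound of \cite{JLPY} loses a factor $1/p$. Abdalla conjectured that
\begin{equation}\label{eq:conj}
m\ge\max\Big\{C_1\, s\log\frac{en}{s},\ C_2\,\frac{\log n}{p}\Big\}
\end{equation}
suffices for $\mathrm{NSP}_1$ at every $p$, and that any $C_2>1$ can be taken \cite[Conjecture 1]{A}. To our knowledge, both this conjecture and the $\ell_2$ question have remained open.

Our proofs borrow several known devices. The sorted weights $\sqrt{\log(en/j)}$ come from the analysis of Slope \cite{BLT}. Splitting a sum of sparse variables into an $\ell_1$ head and an $\ell_2$ tail is classical \cite{JS}. Counting collisions in order of magnitude is the method of \cite{BGIKS}. Our lower bounds average columns that share a pattern. This is related to the pigeonhole argument of Nelson and Nguyen \cite{NN} and to the tree-like vectors of Guruswami, Manohar and Mosheiff \cite{GMM}.

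\subsection{Main Results and Contributions}
\begin{itemize}
\item We prove that \eqref{eq:conj} suffices for every $C_2>1$ and every $p\le1/2$, with the optimal order of $\tau$ (Theorem \ref{th1}). The constant $C_1$ depends on $C_2$, and this dependence is unavoidable (Theorem \ref{th2}).
\item We give matching upper and lower bounds on the number of rows for $\mathrm{NSP}_2$ with the optimal order of $\tau$, including all logarithmic factors (Theorems \ref{th3} and \ref{th4}).
\item We obtain a tuning-free recovery guarantee for nonnegative signals under the same sharp condition as in Theorem \ref{th1} (Corollary \ref{cor1}).
\end{itemize}
Table \ref{tab1} illustrates the results when all parameters are powers of $s$.

\begin{table}[htb]
\centering
\caption{Order of $m$ for $p=s^{-\alpha}$ and $n=s^\beta$, with fixed $\beta>\max\{1,\alpha+1/2\}$.}\label{tab1}
\smallskip
\begin{tabular}{cccc}
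\toprule
Property & Range & Previous upper bound & Sharp order\\
\midrule
$\mathrm{NSP}_1$ & $0<\alpha<1$ & $s^{1+\alpha}\log s$ & $s\log s$\\
$\mathrm{NSP}_1$ & $\alpha>1$ & $s^{\alpha}\log s$ & $s^{\alpha}\log s$\\
$\mathrm{NSP}_2$ & $0<\alpha\le1/2$ & $s^{1+\alpha}\log s$ & $s\log s$\\
$\mathrm{NSP}_2$ & $\alpha>1/2$ & $s^{1+\alpha}\log s$ & $s^{1/2+\alpha}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}
Section \ref{sec:l1} treats the $\ell_1$ property and Section \ref{sec:l2} the $\ell_2$ property. Section \ref{sec:con} concludes. All proofs are in the Appendix.

\subsection{Notations}
Logarithms are natural unless a base is shown, and $1\le s\le n$. The letters $c,C$ denote positive absolute constants that may change between lines. Put $L_j=\log(en/j)$ and $L=L_s$. The function $j\mapsto jL_j$ increases on $[1,n]$, so $jL_j\ge\log(en)$. For $v\in\R^n$, let $v_1^*\ge v_2^*\ge\cdots$ be the sorted absolute values of its entries, with $v_j^*=0$ for $j>n$. Define
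$$\|v\|_{[j]}=\sum_{i\le j}v_i^*,\qquad N_1(v)=\sum_{j\le n} v_j^*\sqrt{L_j},\qquad N_2(v)=\sum_{j\le n} v_j^*L_j .$$
We write $\I(\cdot)$ for an indicator and $\mathbf 1_\Gamma$ for the indicator vector of a set $\Gamma$.

\section{Analysis of the $\ell_1$ property}\label{sec:l1}
We first pass to a symmetric matrix and state two estimates for it. We then give the upper bound and discuss its constants.

\subsection{Two estimates for sparse sign matrices}
Let $m\ge2$ and $M=\lfloor m/2\rfloor$. Let the $i$th row of $B\in\R^{M\times n}$ be the difference of rows $2i$ and $2i-1$ of $A$. The entries of $B$ are independent, symmetric and $\{0,\pm1\}$-valued. Each is nonzero with probability $\rho=2p(1-p)\le1/2$. Put $d=M\rho$. Then
\begin{equation}\label{eq:pair}
p\le\rho\le2p,\qquad \frac{mp}{3}\le d\le mp,\qquad \|Bv\|_1\le\|Av\|_1,\qquad \|Bv\|_2\le\sqrt2\,\|Av\|_2 .
\end{equation}
A typical row of $B$ meets about one of the $r=\lfloor1/\rho\rfloor$ largest coordinates of $v$, and it averages over the others. This suggests the quantity
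$$H(v)=d\,\|v\|_{[r]}+\sqrt{dM}\,\Big(\sum_{j>r}(v_j^*)^2\Big)^{1/2}.$$

\begin{lemma}\label{lem:dev}
Assume $n\ge3$ and $d\ge\log n$. With probability at least $1-1/n$,
$$\|Bv\|_1\ge \tfrac1{12}H(v)-C\sqrt d\,N_1(v)\qquad\text{for all }v\in\R^n.$$
\end{lemma}

When $d$ is close to $\log n$, the error in Lemma \ref{lem:dev} is as large as the main term on the top coordinates. Indeed, some columns then have far fewer than $d$ nonzero entries. The next lemma handles the top coordinates separately.

\begin{lemma}\label{lem:col}
There is an absolute constant $\theta_0\in(0,1)$, and for each $\varepsilon\in(0,1/2]$ there is $a=a(\varepsilon)\in(0,1)$, with the following property. Assume $d\ge(1+\varepsilon/2)\log n$. Fix $1\le j\le n$ with $j\rho\le\theta_0$. With probability at least $1-4n^{-\varepsilon/4}$,
$$a\,d\,\|v\|_{[j]}\le\|Bv\|_1+\frac{12\,d}{\log(1/(j\rho))}\,\|v\|_1\qquad\text{for all }v\in\R^n.$$
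\end{lemma}

\subsection{Upper bound for the number of measurements}
\begin{theorem}\label{th1}
Let $\varepsilon\in(0,1/2]$ and $\gamma\in(0,1)$. There is $C_*=C_*(\varepsilon,\gamma)$ such that the following holds for all $p\in(0,1/2]$. If
\begin{equation}\label{eq:m1}
m\ge\max\Big\{C_*\, s\log\frac{en}{s},\ (1+\varepsilon)\frac{\log n}{p}\Big\},
\end{equation}
then, with probability at least $1-C_*n^{-\varepsilon/4}$, a Bernoulli$(p)$ matrix satisfies $\mathrm{NSP}_1(s,\gamma,\tau)$ with
$$\tau=\frac{C_*\sqrt{1+ps}}{mp}.$$
\end{theorem}

Theorem \ref{th1} proves both parts of Abdalla's conjecture. It also gives recovery of nonnegative signals without knowledge of $s$ or the noise level. The deduction follows the approach of \cite{KJ,A}.

\begin{corollary}\label{cor1}
Let $\varepsilon\in(0,1/2]$. There is $C_\varepsilon$ such that, if \eqref{eq:m1} holds with $C_\varepsilon$ in place of $C_*$, then the following holds with probability at least $1-C_\varepsilon n^{-\varepsilon/4}$. For all $x\ge0$ and all $e$, every minimizer $\hat x$ of $\|Az-y\|_1$ over $z\ge0$ satisfies
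$$\|\hat x-x\|_1\le C_\varepsilon\Big(\sigma_s(x)_1+\frac{\sqrt{1+ps}}{mp}\,\|e\|_1\Big).$$
\end{corollary}

\subsection{Optimality of the constants}
Both terms in \eqref{eq:m1} are needed, as noted in \cite{A}. The first is the usual lower bound for $\ell_1$ minimization. For the second, if $p\to0$ and $m\le(1-\varepsilon)p^{-1}\log n$, then $A$ has a zero column with probability tending to one.

The order of $\tau$ is also optimal. Let $v$ have $s$ nonzero entries $\pm1$ with alternating signs. Then $\E\|Av\|_1\le m\min\{ps,\sqrt{ps}\}$, while $\|v\|_1=s$.

One might read the conjecture as asking for a single $C_1$ that works for all $C_2>1$. That version is false.

\begin{theorem}\label{th2}
Fix $0<p\le10^{-4}$ and let $m=\lceil(1+p)p^{-1}\log n\rceil$. With probability tending to one as $n\to\infty$, there are $v\in\ker A$ and a set $S$ with $|S|=3$ such that $\|v_S\|_1>\|v_{S^c}\|_1$.
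\end{theorem}

Here $m\ge sL/(3p)$ with $s=3$. Taking $p=\varepsilon$ shows that $C_*(\varepsilon,\gamma)\ge1/(3\varepsilon)$ is necessary for small $\varepsilon$.

\section{Analysis of the $\ell_2$ property}\label{sec:l2}
The columns of $A$ have Euclidean norm about $\sqrt{mp}$. Testing on a coordinate vector shows that the best possible order of $\tau$ in $\mathrm{NSP}_2$ is $1/\sqrt{mp}$. We show that the number of rows needed to reach it is governed by
$$m_2=sL+\frac{\log n}{p}+\frac{\sqrt s\,L}{p\lambda},\qquad\text{where }\lambda=\log\Big(e+\frac1{p\sqrt s}\Big).$$

\subsection{A thresholded energy}
A sparse row rarely sees a given coordinate, so there is no small-ball bound with a constant probability. We instead add the coordinates of $v$ in decreasing order of magnitude, in blocks of doubling size. We track a Huber energy of $Bv$, whose derivative is clipped at a threshold of order $\|v\|_2$.

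Each new block changes this energy by a centered linear term and a nonnegative convexity gain. The linear term has bounded summands because of the clipping. A block of size $t$ requires a union bound over only $e^{O(tL_t)}$ configurations. This leads to the following estimate.

\begin{lemma}\label{lem:l2}
There is an absolute constant $C_0$ with the following property. Assume $n\ge3$, $M\le n$ and $d\ge C_0\log n$, and fix $\mu\ge1$. With probability at least $1-2/n$,
$$\|v\|_2\le C_0\Big(\frac{\|Bv\|_2}{\sqrt d}+\frac{e^{\mu/2}N_1(v)}{\sqrt M}+\frac{N_2(v)}{\mu d}\Big)\qquad\text{for all }v\in\R^n.$$
\end{lemma}

The parameter $\mu$ trades surplus rows against column weight. It produces the factor $\lambda$ in $m_2$.

\subsection{Upper bound for the number of measurements}
\begin{theorem}\label{th3}
Let $\gamma\in(0,1)$, $p\in(0,1/2]$ and $n\ge3$. There are a constant $C_\gamma$ and an absolute constant $C$ such that, if $C_\gamma m_2\le m\le n$, then a Bernoulli$(p)$ matrix satisfies $\mathrm{NSP}_2(s,\gamma,C/\sqrt{mp})$ with probability at least $1-2/n$.
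\end{theorem}

For $p\ge s^{-1/2}$ we have $m_2\asymp s\log(en/s)$. In this range \eqref{eq:bp} gives the same guarantee, with the same order of rows, as a Gaussian matrix with equal column norms.

\subsection{Lower bound for the number of measurements}
\begin{theorem}\label{th4}
For each $K\ge1$ there is $c_K>0$ with the following property. Assume $p\in(0,1/2]$ and $1\le m\le c_K\min\{n,m_2\}$. Then, with probability at least $0.9$, a Bernoulli$(p)$ matrix does not satisfy $\mathrm{NSP}_2(s,\gamma,K/\sqrt{mp})$ for any $\gamma<1$.
\end{theorem}

The obstruction is a single column. Below the threshold, it can be approximated by a combination of the other columns whose $\ell_1$ norm is much smaller than $\sqrt s$.

\begin{remark}
Theorem \ref{th4} concerns the optimal order of $\tau$ and matrices with $m\le c_Kn$. It makes no claim about much larger values of $\tau$, or about nearly square matrices.
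\end{remark}

\section{Conclusion}\label{sec:con}
We have determined the number of Bernoulli measurements needed for the $\ell_1$ and $\ell_2$ robust null space properties at every density $p\le1/2$. Order $s\log(en/s)$ rows suffice for the first down to $p\asymp\log n/(s\log(en/s))$, and for the second down to $p\asymp s^{-1/2}$. It remains open to find the best constant $C_*(\varepsilon,\gamma)$, and the threshold for $\mathrm{NSP}_2$ when $\tau$ is unrestricted.

\appendix
\section*{Appendix}
Appendix A proves the theorems and the corollary. Appendix B proves Lemmas \ref{lem:dev}--\ref{lem:l2}. We repeatedly use
\begin{equation}\label{eq:logs}
\sum_{j\le s}\log\frac sj\le s,\qquad \sum_{j\le s}\log^2\frac sj\le2s ,
\end{equation}
which follow by comparison with integrals. Both lower bounds rest on the following lemma, also proved in Appendix B.

\begin{lemma}\label{lem:cover}
Fix $\Gamma\subseteq\{1,\dots,m\}$ with $|\Gamma|=k$, and an integer $1\le t\le k$ with $\Delta:=t/k-p>0$. Put $\pi=P(\mathrm{Bin}(k,p)\ge t)$. Let $a_1,\dots,a_N$ be independent Bernoulli$(p)$ columns. There is a random vector $w\in\R^N$ such that
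$$\E\|w\|_1\le\frac2\Delta,\qquad \operatorname{Var}\|w\|_1\le\frac1{N\pi\Delta^2},\qquad \E\Big\|\sum_jw_ja_j-\mathbf 1_\Gamma\Big\|_2^2\le\frac{k+mp}{N\pi\Delta^2}.$$
\end{lemma}

\section*{Appendix A: Proofs of main results}

\subsection*{Proof of Theorem \ref{th1}}
We take $C_*$ large in terms of $\varepsilon$ and $\gamma$. We may assume $n\ge3$. We have $d\ge(m-1)p(1-p)$ and $m\ge C_*\log(en)$. If $p\le\varepsilon/4$, then
$$d\ge(1+\varepsilon)(1-\varepsilon/4)(1-1/m)\log n\ge(1+\varepsilon/2)\log n.$$
If $p>\varepsilon/4$, then $d\ge(m-1)\varepsilon/8\ge2\log n$. So Lemmas \ref{lem:dev} and \ref{lem:col} apply. It suffices to prove
\begin{equation}\label{eq:goal}
\|v\|_{[s]}\le\frac\gamma2\|v\|_1+C'\,\frac{1+\sqrt{\rho s}}{d}\,\|Bv\|_1\qquad\text{for all }v,
\end{equation}
with $C'$ depending only on $\varepsilon$. Indeed, writing $\|v\|_1=\|v_S\|_1+\|v_{S^c}\|_1$ and using \eqref{eq:pair} then gives the theorem. Choose $\theta\le\theta_0$ with $12/(a\log(1/\theta))\le\gamma/2$.

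\subsubsection*{Case 1: $s\rho\le\theta$.}
Lemma \ref{lem:col} with $j=s$ gives \eqref{eq:goal}.

\subsubsection*{Case 2: $s\rho>\theta$.}
Now $d=M\rho>\theta M/s\ge\theta C_*L/3$. Hence $d/L$ and $d$ are as large as we wish. Let $K$ be a large absolute constant, fixed below, and put $j_0=\lfloor en\,e^{-d/K}\rfloor$. Then $L_j<d/K$ for $j>j_0$. Since $en=se^L$ and $s\rho\le d$, we also have $j_0\le s$ and
$$j_0\rho\le d\,e^{L-d/K}\le e^{-d/(4K)}\le\theta_0 .$$
Lemma \ref{lem:col} with $j=j_0$ gives
\begin{equation}\label{eq:top}
a\,d\,\|v\|_{[j_0]}\le\|Bv\|_1+48K\|v\|_1 .
\end{equation}
This is trivial if $j_0=0$.

We bound $N_1(v)$ in three ranges. For $j\le j_0$, use $L_j\le\log(en)\le2d$. For $j_0<j\le r$, use $L_j\le d/K$. For $j>r$, use $\sqrt{L_j}\le\sqrt L+\sqrt{\max\{\log(s/j),0\}}$, the Cauchy--Schwarz inequality and \eqref{eq:logs}. The result is
$$\sqrt d\,N_1(v)\le\sqrt2\,d\,\|v\|_{[j_0]}+\sqrt{dL}\,\|v\|_1+\Big(\frac1{\sqrt K}+\sqrt{\frac sM}\Big)H(v).$$
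For large $K$ and $C_*$, the last term is absorbed by the main term of Lemma \ref{lem:dev}. Together with \eqref{eq:top} and $dL\ge1$, this gives
$$H(v)\le\frac Ca\Big(\|Bv\|_1+\sqrt{dL}\,\|v\|_1\Big).$$
By the Cauchy--Schwarz inequality, $\|v\|_{[s]}\le(1+\sqrt{\rho s})H(v)/d$. Since $\rho s>\theta$, the resulting coefficient of $\|v\|_1$ is
$$\frac Ca(1+\sqrt{\rho s})\sqrt{\frac Ld}\le\frac{2C}{a\sqrt\theta}\sqrt{\frac{sL}{M}}\le\frac\gamma2$$
for large $C_*$. This proves \eqref{eq:goal}. The failure probability is at most $4n^{-\varepsilon/4}+1/n$. \qed

\subsection*{Proof of Corollary \ref{cor1}}
Let $\omega_j$ be the sum of the $j$th column of $A$. Since $mp\ge(1+\varepsilon)\log n$, the Chernoff bounds in the proof of Lemma \ref{lem:col} apply to these sums. With probability at least $1-2n^{-\varepsilon/4}$, they give $a\,mp\le\omega_j\le10\,mp$ for all $j$. Apply Theorem \ref{th1} with $\gamma=a/20$.

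Put $v=\hat x-x$, and let $S$ index the $s$ largest entries of $x$. Optimality gives $\|Av\|_1\le2\|e\|_1$. Nonnegativity gives $|v_j|\le v_j+2x_j$. Also $\sum_j\omega_jv_j\le\|Av\|_1$. Hence
$$a\,mp\,\|v_{S^c}\|_1\le\sum_{j\notin S}\omega_j(v_j+2x_j)\le\|Av\|_1+10\,mp\,\big(\|v_S\|_1+2\sigma_s(x)_1\big).$$
Substitute $\|v_S\|_1\le\gamma\|v_{S^c}\|_1+\tau\|Av\|_1$ and absorb the term in $\|v_{S^c}\|_1$. This bounds $\|v_{S^c}\|_1$, and then $\|v_S\|_1$, as claimed. \qed

\subsection*{Proof of Theorem \ref{th2}}
Take three disjoint groups of $\lfloor m/3\rfloor$ rows, and put $h=\lceil\sqrt p\log n\rceil$. We have $1-p\ge e^{-p(1+p)}$, and $\lfloor m/3\rfloor p/h\ge e$ for large $n$. So a column has exactly $h$ ones, all in a given group, with probability at least
$$\binom{\lfloor m/3\rfloor}{h}p^h(1-p)^m\ge e^{h}(1-p)^m\ge e^{-1}n^{\sqrt p-(1+p)^2}.$$
The last exponent exceeds $-1$. Thus, with probability tending to one, the first $\lceil n/2\rceil$ columns contain one such column for each group. Let $S$ index these three columns. Their sum is $\mathbf 1_\Gamma$ with $|\Gamma|=3h$.

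Condition on the first $\lceil n/2\rceil$ columns and apply Lemma \ref{lem:cover} to the others, with $t=k=3h$. Here $\Delta=1-p$. Also $\pi=p^{3h}\ge n^{-1/2}$ for large $n$, because $3\sqrt p\log(1/p)<1/2$. Let $u$ equal $1$ on $S$, $-w$ on the last $\lfloor n/2\rfloor$ coordinates, and $0$ elsewhere. In probability,
$$\|u_{S^c}\|_1\le\frac2{1-p}+o(1),\qquad \|Au\|_2=o(1).$$

It remains to move $u$ into the kernel. By Hoeffding's inequality, with probability tending to one, every entry of $AA^\top/n$ is within $n^{-1/3}$ of the corresponding entry of $p(1-p)I+p^2\mathbf 1\mathbf 1^\top$. Since $m=O(\log n)$, the smallest eigenvalue of $AA^\top$ is then at least $np/4$. The vector $u'=A^\top(AA^\top)^{-1}Au$ therefore satisfies
$$\|u'\|_1\le\sqrt n\,\|u'\|_2\le2\|Au\|_2/\sqrt p=o(1).$$
Now $v=u-u'$ lies in $\ker A$, and $\|v_S\|_1\ge3-o(1)>\|v_{S^c}\|_1$. \qed

\subsection*{Proof of Theorem \ref{th3}}
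Put $X=m/(sL)$ and $Q=1/(p\sqrt s)$, so that $\lambda=\log(e+Q)$. The assumption gives $X\ge C_\gamma(1+Q/\lambda)$. Take $C_\gamma\ge e^2$ and $\mu=\frac12\log X$. Then $\mu\ge1$ and $\mu\ge c\lambda$. By \eqref{eq:pair},
$$d\ge\tfrac13C_\gamma\log n,\qquad \mu d\ge c\,C_\gamma\sqrt s\,L,\qquad e^{\mu/2}\sqrt{sL/M}\le\sqrt3\,X^{-1/4}.$$
By \eqref{eq:logs} and the Cauchy--Schwarz inequality,
$$N_1(v)\le\sqrt L\,\|v\|_1+\sqrt s\,\|v\|_2,\qquad N_2(v)\le L\|v\|_1+\sqrt{2s}\,\|v\|_2 .$$
For large $C_\gamma$, Lemma \ref{lem:l2} therefore gives
$$\|v\|_2\le\frac{C\|Av\|_2}{\sqrt{mp}}+\frac\gamma4\Big(\frac{\|v\|_1}{\sqrt s}+\|v\|_2\Big).$$
For $|S|\le s$ we have $\|v\|_1\le\sqrt s\,\|v\|_2+\|v_{S^c}\|_1$. Absorbing the terms in $\|v\|_2$ completes the proof. \qed

\subsection*{Proof of Theorem \ref{th4}}
Put $\delta=1/(200K)$. We take $\kappa=c_K$ small in terms of $\delta$. Note that $n\ge1/\kappa$, so $n$ is large.

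\subsubsection*{Step 1 (Two known obstructions).}
The null space property implies that $\ell_1$ minimization recovers all $s$-sparse vectors. This forces $m\ge c_0sL$ for an absolute constant $c_0>0$. To see this, recall from \cite[Theorem 10.11]{FR} that recovery of all $2s'$-sparse vectors requires $m\ge s'\log(n/(4s'))/\log9$. For $s\ge2$, apply this with $s'=\lfloor s/2\rfloor$ and combine it with $m\ge s$. For $s=1$, the columns must be distinct, so $2^m\ge n$.

Next, if $mp\le\frac14\log n$, then $(1-p)^m\ge n^{-1/2}$. In that case $A$ has a zero column with probability at least $1-e^{-\sqrt n}$.

We may therefore assume $m\ge c_0sL$ and $mp>\frac14\log n$. For small $\kappa$, the condition $m\le\kappa m_2$ then implies
\begin{equation}\label{eq:low}
mp\le3\kappa\sqrt s\,L/\lambda .
\end{equation}
Comparing \eqref{eq:low} with $mp\ge L/8$ gives $\delta\sqrt s\ge1$. Comparing it with $m\ge c_0sL$ gives $p\sqrt s\le1$.

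\subsubsection*{Step 2 (Approximating the first column).}
Let $\Gamma$ be the support of the first column and $k=|\Gamma|$. With probability at least $0.99$ we have $mp/2\le k\le2mp$. Condition on such a column and put $t=\lceil k/(\delta\sqrt s)\rceil$. Then $t\le k$ and $t/k\ge2p$, so $\Delta\ge t/(2k)$. Apply Lemma \ref{lem:cover} to the other $N=n-1$ columns, and set $v=(1,-w)$. We get
$$\E\|w\|_1\le4\delta\sqrt s,\qquad \E\|Av\|_2^2\le12\,mp\,\frac{(k/t)^2}{N\pi}.$$
We claim that $(k/t)^2/(N\pi)\le6\delta^2$.

If $t=1$, then $kp\le1/2$ and $\pi\ge kp/2$. The ratio is at most $4m/N\le8\kappa\le6\delta^2$.

If $t\ge2$, then $t\le2k/(\delta\sqrt s)\le12\kappa L/(\delta\lambda)$ by \eqref{eq:low}. Using $2kp\le t$,
$$\pi\ge\Big(\frac{kp}t\Big)^te^{-2kp}\ge\Big(\frac{\delta p\sqrt s}{2e}\Big)^t\ge\exp\Big\{-t\Big(\lambda+\log\frac{2e}\delta\Big)\Big\}\ge e^{-L}=\frac s{en}$$
for small $\kappa$. Since $k/t\le\delta\sqrt s$, the claim follows.

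By Markov's inequality, with conditional probability at least $0.92$ we have $\|w\|_1\le100\delta\sqrt s$ and $\|Av\|_2\le43\delta\sqrt{mp}$. The null space property with $S=\{1\}$ would then give $1\le100\delta+43\delta K<1$. So it fails with probability at least $0.99\cdot0.92>0.9$. \qed

\section*{Appendix B: Auxiliary lemmas}
Let $b_i$ denote the $i$th row of $B$. For any $u$, put $\nu=\rho\|u\|_2^2$. Then
\begin{equation}\label{eq:mom}
\E\langle b_i,u\rangle^2=\nu,\qquad \E\langle b_i,u\rangle^4\le3\nu^2+\nu\|u\|_\infty^2 .
\end{equation}

\subsection*{Proof of Lemma \ref{lem:dev}}
\subsubsection*{Step 1 (Expectation).}
Write $v=v'+u$, where $v'$ keeps the $r$ largest coordinates. By Jensen's inequality, $\E|\langle b_i,v\rangle|$ is at least $\E|\langle b_i,v'\rangle|$ and at least $\E|\langle b_i,u\rangle|$. Put $g=\rho\|v\|_{[r]}$ and $\nu=\rho\|u\|_2^2$.

A given one of the top $r$ coordinates is the only one of them hit by $b_i$ with probability at least $\rho(1-\rho)^{r}\ge\rho/4$. Hence $\E|\langle b_i,v\rangle|\ge g/4$. Also $\|u\|_\infty\le\|v\|_{[r]}/r\le2g$. If $\sqrt\nu>2g$, then H\"older's inequality and \eqref{eq:mom} give
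$$\E|\langle b_i,u\rangle|\ge\frac{\nu}{\sqrt{3\nu+4g^2}}\ge\frac{\sqrt\nu}2.$$
In all cases, $\E|\langle b_i,v\rangle|\ge\max\{g/4,\sqrt\nu/8\}\ge(g+\sqrt\nu)/12$. Summing over the rows gives $\E\|Bv\|_1\ge H(v)/12$.

\subsubsection*{Step 2 (Deviation).}
Let $Z=\sup_{N_1(v)\le1}\big|\|Bv\|_1-\E\|Bv\|_1\big|$ and $k=\lceil\log n\rceil$. Let $\xi=\sum_i\epsilon_ib_i$ with independent random signs $\epsilon_i$. Symmetrization and contraction \cite[Lemma 6.3 and Theorem 4.12]{LT} give
$$\E Z^k\le4^k\,\E\sup_{N_1(v)\le1}|\langle\xi,v\rangle|^k\le(4\sqrt d)^k\,\E W^k,\qquad W=\max_{j\le n}\frac{\xi_j^*}{\sqrt{dL_j}} .$$
The coordinates of $\xi$ are independent and identically distributed. Each is a sum of independent centered terms bounded by $1$, with total variance $d$. Since $L_j\le2d$, Bernstein's inequality gives $P(|\xi_1|>y\sqrt{dL_j})\le2e^{-cyL_j}$ for $y\ge1$. For $y$ above an absolute constant,
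$$P(W>y)\le\sum_{j\le n}\binom nj\big(2e^{-cyL_j}\big)^j\le\sum_{j\le n}e^{-cy\,jL_j/2}\le e^{-c'yk},$$
because $jL_j\ge\max\{j,k\}$. Integrating gives $\E W^k\le C^k$. Markov's inequality then gives $Z\le C\sqrt d$ with probability at least $1-e^{-k}\ge1-1/n$. \qed

\subsection*{Proof of Lemma \ref{lem:col}}
Call the number of nonzero entries of a column its degree. Chernoff's bounds give
$$P(\text{degree}\le ad)\le e^{-d(1-a+a\log a)},\qquad P(\text{degree}\ge10d)\le(e/10)^{10d}.$$
Choose $a$ so that $(1+\varepsilon/2)(1-a+a\log a)\ge1+\varepsilon/4$. Then all degrees lie in $[ad,10d]$, except with probability $n^{-\varepsilon/4}+n^{-9}$.

Put $\eta=6/\log(1/(j\rho))$. Choose $\theta_0$ so that $j\rho\le\theta_0$ implies $10e\,j\rho/\eta\le\sqrt{j\rho}$. Fix an ordered list of $t$ distinct columns. Let $R_l$ be the set of rows in which one of the first $\min\{l-1,j\}$ listed columns is nonzero. Let $c_l$ count the nonzero entries of the $l$th listed column in $R_l$.

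Given the earlier columns, $c_l\,\I(|R_l|\le10dj)$ is dominated by $\mathrm{Bin}(\lfloor10dj\rfloor,\rho)$. Hence
$$P\Big(\sum_{l\le t}c_l\,\I(|R_l|\le10dj)\ge\eta dt\Big)\le\Big(\frac{10e\,j\rho}\eta\Big)^{\eta dt}\le e^{-3dt}\le n^{-3t}.$$
There are at most $n^t$ lists of length $t$. So, outside a further event of probability $2n^{-2}$, every list satisfies $\sum_{l\le t}c_l\le\eta dt$.

Given $v$, list all columns in decreasing order of $|v_i|$, with degrees $\deg_1,\deg_2,\dots$. Consider a row that meets one of the first $j$ columns. The corresponding entry of $Bv$ is, in absolute value, at least its first term minus the sum of its later terms. Summing over these rows gives
$$\|Bv\|_1\ge\sum_{l\le j}(\deg_l-c_l)v_l^*-\sum_{l\le n}c_lv_l^*\ge ad\,\|v\|_{[j]}-2\sum_{l\le n}c_lv_l^* .$$
Summation by parts bounds $\sum_lc_lv_l^*$ by $\eta d\|v\|_1$. \qed

\subsection*{Proof of Lemma \ref{lem:l2}}
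For $T>0$, define the Huber function
$$\phi_T(x)=\begin{cases}x^2/2,&|x|\le T,\\ T|x|-T^2/2,&|x|>T,\end{cases}$$
and let $\psi_T=\phi_T'$, applied coordinatewise to vectors. Then $|\psi_T|\le T$, $\psi_T^2\le2\phi_T$ and $\phi_T(x)\le x^2/2$. Moreover,
\begin{equation}\label{eq:breg}
\phi_T(x+y)-\phi_T(x)-\psi_T(x)y\ge\tfrac12\min\{y^2,T^2/4\}\,\I(|x|\le T/2).
\end{equation}

\subsubsection*{Step 1 (A good event).}
Let $t\le n$ and $T\in[8,16n]$ be powers of two, and put $\Lambda_t=tL_t$. Consider pairs $h,u\in\mathbb Z^n$ with disjoint supports, each of size at most $t$, such that $\|h+u\|_1\le n$. With $k=\min\{2t,n\}$, the number of such pairs is at most
$$4^k\binom nk\binom{n+k}k\le\Big(\frac{8e^2n^2}{t^2}\Big)^{2t}\le e^{9\Lambda_t}.$$
Fix a pair with $u\ne0$ and condition on the columns in the support of $h$. These are independent of $Bu$. Put
$$w=\psi_T(Bh),\qquad J=\{i:|(Bh)_i|\le T/2\},\qquad R_u=3\big(\|u\|_\infty^2+\rho\|u\|_2^2\big).$$
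We claim that each of the following fails with probability at most $e^{-12\Lambda_t}$:
\begin{align}
\langle w,Bu\rangle&\ge-\sqrt{24\,e^\mu\rho\Lambda_t}\,\|w\|_2\|u\|_2-24\,T\|u\|_\infty\Lambda_t/\mu,\label{eq:E1}\\
\sum_{i\in J}\min\{(Bu)_i^2,R_u\}&\ge\tfrac38|J|\,\rho\|u\|_2^2-12R_u\Lambda_t .\label{eq:E2}
\end{align}

For \eqref{eq:E1}, put $\beta=T\|u\|_\infty$ and $V=e^\mu\rho\|w\|_2^2\|u\|_2^2$. We may assume $V>0$. For $|x|\le\mu$ we have $\cosh x-1\le e^\mu x^2/2$. Therefore
$$\log\E e^{-\zeta\langle w,Bu\rangle}\le\zeta^2V/2\qquad\text{for }0\le\zeta\le\mu/\beta.$$
Chernoff's bound with $\zeta=\min\{\sqrt{24\Lambda_t/V},\,\mu/\beta\}$ gives \eqref{eq:E1}.

For \eqref{eq:E2}, let $Y_i=\min\{(Bu)_i^2,R_u\}$. The inequality $\min\{x,R\}\ge x-x^2/(4R)$ and \eqref{eq:mom} give $\E Y_i\ge\frac34\rho\|u\|_2^2$. Since $0\le Y_i\le R_u$, we have $\E e^{-Y_i/R_u}\le e^{-\E Y_i/(2R_u)}$. Chernoff's bound gives \eqref{eq:E2}.

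Recall that $\Lambda_t\ge\log(en)$. By a union bound, with probability at least $1-1/n$, both \eqref{eq:E1} and \eqref{eq:E2} hold for all $t,T,h,u$. We work on this event.

\subsubsection*{Step 2 (Integer vectors).}
Let $z\in\mathbb Z^n\setminus\{0\}$ satisfy $\|z\|_1\le n$. Choose a power of two $T\in[8\|z\|_2,16\|z\|_2)$. For $t=2^l\le n$, let $u_l$ be the restriction of $z$ to the coordinates of rank $t,\dots,2t-1$. Put $h_l=\sum_{l'<l}u_{l'}$. Then $\|u_l\|_\infty=z_t^*$ and $\|u_l\|_2\le\sqrt t\,z_t^*$. Comparing each term with the ranks in $(t/2,t]$ gives
\begin{equation}\label{eq:dyad}
\begin{gathered}
\sum_l\sqrt{\Lambda_t}\,\|u_l\|_2\le2N_1(z),\qquad \sum_l\Lambda_t\|u_l\|_\infty\le2N_2(z),\\
\sum_l\Lambda_t\|u_l\|_\infty^2\le2\log(en)\|z\|_2^2 .
\end{gathered}
\end{equation}
Define
$$F_l=\sum_i\phi_T((Bh_l)_i),\qquad F=\sum_i\phi_T((Bz)_i).$$
The sequence $F_l$ starts at $0$ and ends at $F$. Let $F^*$ be its maximum. By convexity,
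$$F_{l+1}-F_l=\langle\psi_T(Bh_l),Bu_l\rangle+G_l,\qquad G_l\ge0 .$$
Put
$$Z=e^\mu\rho N_1(z)^2+\|z\|_2N_2(z)/\mu.$$
We have $\|\psi_T(Bh_l)\|_2^2\le2F^*$. By \eqref{eq:E1} and \eqref{eq:dyad}, the negative parts of the linear terms sum to at most
$$C\sqrt{F^*e^\mu\rho}\,N_1(z)+C\|z\|_2N_2(z)/\mu\le F^*/2+CZ .$$
Summing the increments from the index of the maximum onwards gives $F\ge F^*/2-CZ$. Summing all the increments gives $F\ge\sum_lG_l-F^*/2-CZ$. Hence
\begin{equation}\label{eq:both}
\max\Big\{F^*,\sum_lG_l\Big\}\le2F+CZ\le\|Bz\|_2^2+CZ .
\end{equation}

Let $J_l$ be the set $J$ associated with $h_l$. If $|J_l|<M/2$ for some $l$, then
$$F^*\ge\frac M2\cdot\frac{T^2}8\ge d\|z\|_2^2.$$
Otherwise, note that $R_{u_l}\le6\|z\|_2^2\le T^2/4$. Then \eqref{eq:breg}, \eqref{eq:E2} and \eqref{eq:dyad} give
$$\sum_lG_l\ge\frac3{32}d\|z\|_2^2-36\log(en)\|z\|_2^2-72\rho N_1(z)^2\ge\frac d{16}\|z\|_2^2-72Z,$$
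provided $C_0$ is large. In both cases \eqref{eq:both} yields $d\|z\|_2^2\le C(\|Bz\|_2^2+Z)$. Solving this quadratic inequality gives
\begin{equation}\label{eq:int}
\|z\|_2\le C\Big(\frac{\|Bz\|_2}{\sqrt d}+\frac{e^{\mu/2}N_1(z)}{\sqrt M}+\frac{N_2(z)}{\mu d}\Big).
\end{equation}

\subsubsection*{Step 3 (Rounding).}
Seginer's theorem \cite{S} concerns matrices with independent, identically distributed, centered entries. It bounds the expected operator norm by an absolute constant times the sum of the expected largest row norm and the expected largest column norm. Since $\rho n\ge d\ge\log n$, it gives $\E\|B\|\le C\sqrt{\rho n}$.

The operator norm is a convex $1$-Lipschitz function of independent entries in $[-1,1]$. Hence $P(\|B\|>\E\|B\|+y)\le e^{-y^2/8}$ by \cite[Theorem 6.10]{BLM}. So $\|B\|\le C\sqrt{\rho n}$ with probability at least $1-1/n$.

Given $v\ne0$, rescale it so that $\|v\|_1=n$. Round each coordinate towards zero to get $z\in\mathbb Z^n$. Then $\|z\|_1\le n$, $z_j^*\le v_j^*$ and $\|v-z\|_2\le\sqrt n$. Therefore
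$$\|v-z\|_2+\frac{\|B(v-z)\|_2}{\sqrt d}\le\frac{Cn}{\sqrt M}\le\frac{CN_1(v)}{\sqrt M}.$$
Combining this with \eqref{eq:int}, which is trivial for $z=0$, proves the lemma. \qed

\subsection*{Proof of Lemma \ref{lem:cover}}
Let $o_j=\langle a_j,\mathbf 1_\Gamma\rangle$ and $\Delta'=\E[o_1\mid o_1\ge t]/k-p$, so that $\Delta'\ge\Delta$. Set
$$w_j=\frac{\I(o_j\ge t)-\pi}{N\pi\Delta'} .$$
The $w_j$ are independent and centered. They satisfy $\E|w_j|\le2/(N\Delta)$ and $\E w_j^2\le1/(N^2\pi\Delta^2)$. This gives the first two bounds.

For a row $i\in\Gamma$, symmetry among the rows of $\Gamma$ gives $\E[w_ja_j(i)]=1/N$. For $i\notin\Gamma$, independence gives $\E[w_ja_j(i)]=0$. Thus $\sum_jw_ja_j$ has mean $\mathbf 1_\Gamma$. The column $a_j$ has at most $k$ ones in $\Gamma$, and its other entries are independent of $w_j$. Hence
$$\E\Big\|\sum_jw_ja_j-\mathbf 1_\Gamma\Big\|_2^2\le\sum_j\E\big[w_j^2\|a_j\|_2^2\big]\le\frac{k+mp}{N\pi\Delta^2}.\qquad\qed$$

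\end{document}
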